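\documentclass[conference,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks[4]

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fA}{\mathsf{A}}
\newcommand{\fB}{\mathsf{B}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Exp}{Exp}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Negative Correlation and Variance Cancellation of Sojourn Times in Open Product-Form Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The successive sojourn times of a customer in an open network of first-in-first-out exponential queues are studied. These times are independent on routes without overtaking. With overtaking, positive dependence is known for three consecutive stations of a Jackson network. It is shown that positive dependence fails in general. First, an acyclic Jackson network with four nodes is given in which the first and last sojourn times are negatively correlated. The covariance is computed exactly in a light-traffic limit. Second, for networks with fixed routes, negative correlation is shown to cancel almost all fluctuations of the end-to-end delay. The variance of this delay can be an arbitrarily small fraction of the sum of the per-node variances, even if the network is acyclic and every node has arbitrarily light load. The independence approximation is therefore not a lower bound on the delay variance up to any constant factor.
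\end{abstract}

\section{Introduction}

The time that a packet needs to cross a network is the sum of its sojourn times at the nodes of its route. The standard models for this delay are the open networks of Jackson \cite{jackson} and Kelly \cite{kelly}. Their stationary distributions have product form, and the sojourn time at each single-server node is exponential. This determines the mean delay. The variance, which governs jitter and deadline margins, depends on the joint law of the sojourn times, and that law is unknown in general.

Sojourn times are independent in a tandem \cite{reich} and, more generally, on overtake-free routes \cite{walrand,melamed}. Simon and Foley \cite{simon} showed that independence fails in a three-node network in which customers can bypass the middle node. A common remedy is to treat the sojourn times as independent anyway. For the three-node network the resulting error is numerically small \cite{kiessler}. The survey \cite{boxma} covers exact results and approximations.

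The direction of the error has also been studied. Foley and Kiessler \cite{foley} proved that the first and last sojourn times in the three-node network are associated, and hence positively correlated. Daduna and Szekli \cite{ds2000} obtained positive dependence for three-station walks in general Jackson networks. Negative dependence is known for closed networks, where the population is fixed \cite{ds2004}. For open networks the results point to a simple picture: a customer who waits long collects a crowd behind it, and part of this crowd overtakes and delays it again.

As far as we know, two basic questions have remained open. Are the sojourn times in an open Jackson network nonnegatively correlated along routes of every length? And does the independence approximation bound the delay variance of an open product-form network from below, at least up to a constant?

We answer both questions in the negative.
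For the first, we compute the light-traffic covariance of the first and last sojourn times in a four-node Jackson network. It contains two factors whose signs can be chosen separately.
For the second, we construct acyclic Kelly networks in which the ratio of the true variance to its approximation is as small as desired. A long wait early on the route leaves a surplus of packets in certain flows. A cascade of shared queues converts this surplus, almost without loss, into a deficit in other flows, and the customer meets those flows later.
The analysis relies on the transport of fluctuations along characteristics \cite{ferrari}, in the quantitative form proved by Bal\'azs, Cator and Sepp\"al\"ainen \cite{bcs}.

Sec.~\ref{sec:model} sets up the model. Sec.~\ref{sec:jackson} treats Jackson networks, Sec.~\ref{sec:kelly} treats Kelly networks, and Sec.~\ref{sec:conclusion} states what remains open. The longer proofs are collected in the appendices.

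\section{Notation and System Model}
\label{sec:model}

\subsection{Notation}
We write $\Exp(\lambda)$ for the exponential law with rate $\lambda$, and $\Gamma_j$ for a sum of $j$ independent $\Exp(1)$ variables. Poisson processes are defined on the whole real line. If $N$ is such a process with rate $\lambda$, its centered count is
\[
\tilde N(s,t]=N(s,t]-\lambda(t-s).
\]
For random variables that depend on a scale parameter $n\to\infty$, the relation $X\simeq Y$ means that $(X-Y)/\sqrt n\to0$ in probability. We write $X=O_P(c_n)$ if $X/c_n$ is tight.

\subsection{System Model}
There are finitely many nodes. Node $i$ has one server, unlimited waiting room and first-in-first-out (FIFO) service. Its service times are $\Exp(\mu_i)$, and all service times are independent.

Customers belong to finitely many classes, and class $c$ is served at node $s(c)$. External class-$c$ arrivals form a Poisson process of rate $\alpha_c\ge0$. These processes are independent. After service, a class-$c$ customer becomes class $d$ with probability $p_{cd}$ and leaves with probability $p_{c0}=1-\sum_dp_{cd}$. The matrix $(p_{cd})$ has spectral radius below one. The class throughputs solve
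\begin{align}
\lambda_d=\alpha_d+\sum_c\lambda_cp_{cd}. \label{eq:traffic}
\end{align}
Node $i$ has throughput $\nu_i=\sum_{s(c)=i}\lambda_c$ and load $\rho_i=\nu_i/\mu_i$. We assume that all loads are below one.

The state is $x=(x_i)$, where the word $x_i$ lists the classes at node $i$ in order of arrival. The stationary law is \cite{kelly}
\begin{align}
\pi(x)=\prod_i\Big[(1-\rho_i)\prod_{c\in x_i}\frac{\lambda_c}{\mu_i}\Big], \label{eq:pi}
\end{align}
where letters are counted with multiplicity.
A \emph{Jackson network} has one class per node. In a \emph{Kelly network}, customers belong to \emph{flows} with fixed routes, and a class is a flow together with a position on its route. A network is \emph{acyclic} if its nodes can be ordered so that every move goes forward.

A \emph{probe} is one additional customer who enters the stationary network at time $0$ and follows a prescribed route $(i_1,\ldots,i_r)$. It queues and is served like any other customer. Denote its sojourn times by $S_1,\ldots,S_r$ and put
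\begin{align}
T=\sum_{k=1}^rS_k,\qquad V=\sum_{k=1}^r\Var(S_k).
\end{align}
Thus $V$ is the variance of $T$ predicted by the independence approximation.

Suppose that ordinary customers follow the route at a positive rate. Poisson arrivals see the law $\pi$, and routing decisions are independent of the state. Hence the sojourn times of a typical customer with this route have the same joint law as those of the probe.

The following form of the arrival theorem underlies the classical results on overtake-free routes.

\begin{lemma}[cf. \cite{walrand,melamed,kellypollett}]
\label{lem:exit}
Let the probe join node $i$ at a moment when the other customers have law $\pi$. Let $S$ be its sojourn time there, and let $X$ be the state of the other customers when it leaves the node. For $s>0$,
\begin{align}
\E\big[e^{-sS}\one\{X=x\}\big]=\pi(x)\Big(\frac{\mu_i}{\mu_i+s}\Big)^{|x_i|+1}. \label{eq:exit}
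\end{align}
That is, $X$ has law $\pi$, and given $X=x$ the time $S$ is distributed as $\Gamma_{|x_i|+1}/\mu_i$.
\end{lemma}

Call a sequence of nodes a \emph{series} if every customer who visits one of them, including the probe, passes through all of them once, consecutively and in order.

\begin{cor}
\label{cor:series}
Each $S_k$ is $\Exp(\mu_{i_k}-\nu_{i_k})$. The sojourn times of the probe within one series are independent.
\end{cor}

The next lemma lets us compute with a probe first and give its route a positive rate afterwards.

\begin{lemma}
\label{lem:cont}
Fix the nodes, service rates, classes and the route of the probe. Then every $\Cov(S_k,S_l)$ is continuous in $(\alpha_c)$ and $(p_{cd})$ on the set of parameters satisfying the assumptions above.
\end{lemma}

Appendix~\ref{ap:basic} proves these three statements.

\section{Negative Correlation in Jackson Networks}
\label{sec:jackson}

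Consider a Jackson network with nodes $1,2,3,4$. Customers arrive at rate $\lambda$ to each of nodes $1$ and $2$. The nonzero routing probabilities between nodes are
\begin{align}
p_{12}=p_{23}=p_{34}=\varepsilon,\qquad p_{13}=p_{24}=1-\varepsilon. \label{eq:routing}
\end{align}
The network is acyclic. For $\varepsilon>0$, customers take the route $(1,2,3,4)$ at a positive rate.

\begin{thm}
\label{thm:jackson}
On the route $(1,2,3,4)$,
\begin{multline}
\lim_{\lambda\to0}\ \lim_{\varepsilon\to0}\ \lambda^{-2}\Cov(S_1,S_4)\\
=\frac{\mu_2\mu_3\,(\mu_2^2-\mu_1\mu_3)(\mu_3^2-\mu_2\mu_4)}
{\mu_1\mu_4(\mu_1+\mu_2)^2(\mu_2+\mu_3)^4(\mu_3+\mu_4)^2}. \label{eq:jackson}
\end{multline}
For $(\mu_1,\mu_2,\mu_3,\mu_4)=(1,2,2,3)$ the limit is $-1/10800$. In particular, there are $\lambda,\varepsilon>0$ for which $\Cov(S_1,S_4)<0$.
\end{thm}

Appendix~\ref{ap:jackson} contains the proof. Association and positive orthant dependence both imply nonnegative covariances, so neither holds for four-station routes.

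\begin{remark}
The two signed factors in \eqref{eq:jackson} describe two overtaking customers. The first follows the probe at node $1$ and delays it at node $3$. If $\mu_2^2>\mu_1\mu_3$, this tends to happen when $S_2$ is long, and hence when a second customer has arrived behind the probe at node $2$. If $\mu_3^2<\mu_2\mu_4$, the additional delay at node $3$ gives the second customer time to clear node $4$.
\end{remark}

\begin{remark}
No acyclic Jackson network with fewer than four nodes has this property. This is the three-station phenomenon of \cite{foley,ds2000}, and it can be seen as follows. Let $i,j,k$ be distinct consecutive nodes of a route, and let $X$ be the state when the probe leaves $i$. By Lemma~\ref{lem:exit}, the sojourn times at $i$ and $j$ are independent. Drive the servers by Poisson clocks with routing marks. Adding a customer to $X_i$ leaves the probe's sojourn at $j$ unchanged and decreases no queue length during that sojourn. Thus the conditional means of the sojourn times at $i$ and at $k$ are both nondecreasing in $|X_i|$. The first depends on $X$ only through $|X_i|$, and $\pi$ is a product law, so the covariance is nonnegative.
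\end{remark}

\section{Variance Cancellation in Kelly Networks}
\label{sec:kelly}

The covariance in Theorem~\ref{thm:jackson} is small. With fixed routes, negative dependence can be as strong as the Cauchy--Schwarz inequality permits.

\begin{thm}
\label{thm:kelly}
For every $\eta\in(0,1)$ there is an acyclic Kelly network, with all loads below $\eta$, that contains a flow of positive rate for which
\begin{align}
\Var(T)<\eta\,V. \label{eq:main}
\end{align}
Moreover, the route of this flow can be cut into an initial and a final part whose passage times $T'$ and $T''$ satisfy
\begin{align}
\Corr(T',T'')<-1+\eta. \label{eq:corr}
\end{align}
\end{thm}

We first describe the building block of the network and its effect on fluctuations. We then assemble the blocks and choose the rates.

\subsection{Line Model}
Fix an integer $h\ge1$. A \emph{line} of rate $\Lambda>0$ and width $\theta>0$ is a series of $L$ nodes, where
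\begin{align}
m=\lceil\Lambda\theta n\rceil,\qquad L=h^2m.
\end{align}
Each node has throughput $\Lambda$ and service rate $(h+1)\Lambda$, so its load is $1/(h+1)$. By Corollary~\ref{cor:series}, the passage time $\tau$ through the line is distributed as $\Gamma_L/(h\Lambda)$. Therefore
\begin{align}
\E\tau&=h\theta n+O(1),\nonumber\\
\Var(\tau)&=\theta n/\Lambda+O(1),\label{eq:moments}\\
\E(\tau-\E\tau)^4&=O(n^2).\nonumber
\end{align}

Departure times in a series obey a last-passage recursion. We use the following result on this recursion.

\begin{thm}[{\cite[Theorem 2.1]{bcs}}]
\label{thm:bcs}
Fix $0<\varrho<1$. Let $\omega_{00}=0$. For $i,j\ge1$, let $\omega_{i0}$, $\omega_{0j}$ and $\omega_{ij}$ be independent with laws $\Exp(1-\varrho)$, $\Exp(\varrho)$ and $\Exp(1)$, respectively. Define
\[
G_{ij}=\max(G_{i-1,j},G_{i,j-1})+\omega_{ij},
\]
with $G=0$ at negative indices. At the point $(i,j)=(\lfloor(1-\varrho)^2t\rfloor,\lfloor\varrho^2t\rfloor)$ we have
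\[
\E G_{ij}=\frac{i}{1-\varrho}+\frac j\varrho,\qquad \Var(G_{ij})=O(t^{2/3})
\]
as $t\to\infty$.
\end{thm}

\subsection{Transport of Fluctuations}
The three lemmas below concern one line of rate $\Lambda$ and width $\theta$. It is in the stationary regime \cite{loynes} generated by a Poisson input $N$ of rate $\Lambda$, and its service times are independent of $N$. Deterministic times may depend on $n$.

The first lemma says that the passage time of a customer can be read from the traffic entering before it, and equally from the traffic leaving after it.

\begin{lemma}
\label{lem:read}
Let a probe enter the line at a deterministic time $t$, and let $\tau$ be its passage time. Let $\Pi$ be the set of exit times of the other customers, measured from the exit time of the probe. Then $\Pi$ is a Poisson process of rate $\Lambda$, and
\begin{align}
\tau-h\theta n&\simeq\Lambda^{-1}\tilde N(t-\theta n,t], \label{eq:before}\\
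\tau-h\theta n&\simeq\Lambda^{-1}\tilde\Pi(0,\theta n]. \label{eq:after}
\end{align}
\end{lemma}

\begin{lemma}
\label{lem:random}
Relation \eqref{eq:before}, with the same deterministic $t$, remains valid if the probe enters at a random time $t'=t+O_P(\sqrt n)$. The time $t'$ may depend on $N$.
\end{lemma}

The third lemma describes a line that is shared by several flows and is not visited by the probe.

\begin{lemma}
\label{lem:transfer}
Let $N$ be the superposition of independent Poisson flows $N_c$ with fixed rates $\lambda_c$. The output flows $D_c$ are independent Poisson processes with the same rates. For deterministic $s<t$,
\begin{multline}
\tilde D_c(s+h\theta n,t+h\theta n]\simeq\tilde N_c(s,t]\\
-\frac{\lambda_c}{\Lambda}\Big(\tilde N(s,t]-\tilde N(s-\theta n,t-\theta n]\Big). \label{eq:transfer}
\end{multline}
\end{lemma}

The lemmas are proved in Appendix~\ref{ap:lines}.

\begin{remark}
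\label{rem:shift}
With a single flow, \eqref{eq:transfer} says that the line delays fluctuations by $(h+1)\theta n$. With several flows, the total count is delayed by $(h+1)\theta n$, but its composition travels with the customers and is delayed by only $h\theta n$. A surplus in one input flow therefore appears first as a deficit in the other output flows.
\end{remark}

\subsection{The Network}
Fix integers $M,K\ge1$ and rates $\beta_1,\ldots,\beta_K>0$. Put
\begin{align}
\Lambda_k=M+\sum_{j=k}^K\beta_j,\qquad k=1,\ldots,K+1.
\end{align}
The network consists of the lines in Table~\ref{tab:lines} and one further series $P$. The line $H_M$ has width zero and is omitted. The series $P$ has $n^2$ nodes of service rate $n/(h+1)$ and is used only by the probe. Its passage time has mean $(h+1)n$ and variance $(h+1)^2$.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Line & Index & Rate & Width\\ \hline\hline
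$I_l$ & $1\le l\le M$ & $1$ & $1$\\
$H_l$ & $1\le l\le M$ & $1$ & $h(M-l)/(h+1)$\\
$C_k$ & $1\le k\le K$ & $\Lambda_k$ & $1$\\
$J_k$ & $1\le k\le K$ & $\beta_k$ & $1$\\ \hline
\end{tabular}
\caption{The lines of the network.}
\label{tab:lines}
\end{table}

The routes are as follows:
\begin{itemize}
\item Flow $\fA_l$ has rate $1$ and visits $I_l,H_l,C_1,\ldots,C_K$.
\item Flow $\fB_k$ has rate $\beta_k$ and visits $C_1,\ldots,C_k,J_k$.
\item The probe visits $I_1,\ldots,I_M,P,J_1,\ldots,J_K$.
\end{itemize}
Listing the blocks in the order $I,P,H,C,J$, each by increasing index, shows that the network is acyclic.

The lines $H_l$ align in time the traces that the probe's delays leave in the flows $\fA_l$. The lines $C_k$ pass these traces to the flows $\fB_k$ with the opposite sign. The series $P$ makes the probe reach $J_k$ at the right moment.

Let $T'$ be the time that the probe spends in $I_1,\ldots,I_M$, and let $T''=T-T'$.

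\begin{prop}
\label{prop:limits}
Let $\sigma=\sum_{k=1}^K1/\beta_k$. As $n\to\infty$,
\begin{gather}
\frac{\Var(T')}n\to M,\quad \frac{\Var(T'')}n\to\sigma,\quad \frac Vn\to M+\sigma,\nonumber\\
\frac{\Cov(T',T'')}{n}\to-\sum_{k=1}^K\frac M{\Lambda_k}. \label{eq:limits}
\end{gather}
\end{prop}

The proof is in Appendix~\ref{ap:limits}. The simplest choice, $M=K=\beta_1=1$, already gives $\Var(T)/V\to1/2$.

\subsection{Choice of Rates}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:kelly}]
Take integers $h,M>1/\eta$ and put $q=1-1/M$. Choose
\[
\beta_k=q^{k-K-1},\qquad k=1,\ldots,K.
\]
Then $\Lambda_k=Mq^{k-K-1}$, because this sequence ends with $\Lambda_{K+1}=M$ and satisfies $\Lambda_k-\Lambda_{k+1}=\beta_k$. Hence
\[
\sum_{k=1}^K\frac M{\Lambda_k}=\sigma=(M-1)(1-q^K).
\]
Proposition~\ref{prop:limits} gives
\begin{align}
\frac{\Var(T)}V\to\frac{M-\sigma}{M+\sigma},\qquad
\Corr(T',T'')\to-\sqrt{\frac\sigma M}.
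\end{align}
As $K\to\infty$, these two limits tend to $1/(2M-1)<\eta$ and to $-\sqrt{1-1/M}<-1+\eta$. We may thus fix $K$, and then $n$, so that the probe satisfies \eqref{eq:main} and \eqref{eq:corr}. All loads are at most $1/(h+1)<\eta$.

Finally, add a flow of rate $\varepsilon$ along the route of the probe. By Lemma~\ref{lem:cont}, all the strict inequalities persist for small $\varepsilon>0$. A typical customer of the new flow has the required properties.
\end{IEEEproof}

\begin{remark}
The cancellation also affects quantiles. Appendix~\ref{ap:limits} expresses $(T-\E T)/\sqrt n$, up to a vanishing error, as a fixed linear combination of independent normalized Poisson counts. It is therefore asymptotically normal. For large $K$ and $n$, the independence approximation overstates the distance from the mean to any fixed quantile above the median by a factor close to $\sqrt{2M-1}$.
\end{remark}

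\section{Conclusion}
\label{sec:conclusion}

Positive dependence of sojourn times in Jackson networks does not extend from three stations to four. In Kelly networks, the variance of the end-to-end delay has no lower bound proportional to the sum of the per-node variances, even without cycles and at light load.

In both constructions the tagged route carries a small share of the traffic, and the networks of Theorem~\ref{thm:kelly} are large. The latter also rely on routing that depends on the flow. We do not know whether $\Var(T)\ge V$ holds in every single-class Jackson network. Theorem~\ref{thm:jackson} shows that such an inequality cannot be proved one covariance at a time.

\appendices

\section{Proofs of Lemma~\ref{lem:exit}, Corollary~\ref{cor:series} and Lemma~\ref{lem:cont}}
\label{ap:basic}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:exit}]
Classes with zero throughput never appear and are discarded. While the probe is at node $i$, describe the system by $(x,b)$. Here $x$ is the state of the other customers, and $b\in\{0,\ldots,|x_i|\}$ is the number of them behind the probe. This Markov chain is killed at rate $\mu_i$ when $b=|x_i|$. With $\alpha=\sum_c\alpha_c$, its total event rate is
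\[
R(x)=\alpha+\mu_i+\sum_{k\ne i}\mu_k\one\{|x_k|>0\}.
\]
The rates are bounded. Hence the occupation measure discounted at rate $s$ is the unique summable solution $U$ of
\begin{align}
(s+R(x))\,U(x,b)=\pi(x)\one\{b=0\}+F(x,b), \label{eq:resolvent}
\end{align}
where $F(x,b)$ is the flux into $(x,b)$ under $U$. Put $z=\mu_i/(\mu_i+s)$. We verify that
\[
U(x,b)=\pi(x)z^{b+1}/\mu_i
\]
solves \eqref{eq:resolvent}. There are three kinds of flux.
\begin{itemize}
\item A class-$c$ customer has just left the network. The preceding state had one more customer at the head of node $s(c)$. By \eqref{eq:pi}, the total contribution is $U(x,b)\sum_c\lambda_cp_{c0}=\alpha U(x,b)$.
\item The last customer of a nonempty node $k\ne i$ has just joined it. If its class is $d$, then by \eqref{eq:traffic} the contribution is
\[
U(x,b)\frac{\mu_k}{\lambda_d}\Big(\alpha_d+\sum_c\lambda_cp_{cd}\Big)=\mu_kU(x,b).
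\]
\item The last customer of node $i$ has just joined it, which requires $b\ge1$. The preceding state had $b-1$ customers behind the probe, so the same calculation gives $\mu_iU(x,b)/z$.
\end{itemize}
If $b=0$, the third contribution is absent, but the source term $\pi(x)$ equals $\mu_iU(x,0)/z$. Since $\mu_i/z=\mu_i+s$, equation \eqref{eq:resolvent} holds in all cases. The left side of \eqref{eq:exit} equals $\mu_iU(x,|x_i|)$, which proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:series}]
By induction, the other customers have law $\pi$ at every move of the probe. Summing \eqref{eq:exit} over $x$ gives $(\mu_i-\nu_i)/(\mu_i-\nu_i+s)$, which is the claimed exponential law.

Now let the probe leave node $i$ of a series, and condition on the state $X$. By the Markov property, the sojourn time just completed is conditionally independent of the later ones. Its conditional law depends only on $|X_i|$. The conditional law of the remaining sojourn times in the series depends only on the queue lengths at its later nodes, since nobody overtakes there. These lengths are independent of $|X_i|$ under $\pi$. So each sojourn time in the series is independent of the vector of all later ones, which gives mutual independence.
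\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:cont}]
Take a convergent sequence of admissible parameters with an admissible limit. By \eqref{eq:traffic} and \eqref{eq:pi}, the stationary laws converge pointwise, and hence in total variation. Uniformize the networks, including the probe, at a common rate. The one-step transition laws converge in total variation, uniformly in the state. In the limiting network the probe finishes after finitely many steps almost surely. A step-by-step coupling then shows that the law of $(S_1,\ldots,S_r)$ converges in total variation. Fourth moments stay bounded by Corollary~\ref{cor:series}, so the covariances converge.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:jackson}}
\label{ap:jackson}

By Lemma~\ref{lem:cont}, the inner limit in \eqref{eq:jackson} is obtained by considering a probe at $\varepsilon=0$. The network then consists of two independent tandems, $1\to3$ and $2\to4$, and $\rho_i=\lambda/\mu_i$.

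Let $Q_i(t)$ be the queue lengths in stationary copies of these tandems without a probe. Put $m_i=\E Q_i(0)=\rho_i/(1-\rho_i)$ and define
\begin{align*}
u_k(t)&=\E\big[(Q_1(0)-m_1)\one\{Q_3(t)=k\}\big],\\
v_j(t)&=\E\big[Q_4(t)\,\big|\,Q_2(0)=j\big]-m_4.
\end{align*}

\subsubsection*{Step 1: an exact formula}
When the probe leaves node $1$, both tandems are stationary by Lemma~\ref{lem:exit}. Call this moment time $0$. Given the state, $S_1$ is independent of the future, and $S_1-\E S_1$ has conditional mean $(Q_1(0)-m_1)/\mu_1$.

The visit to node $2$ involves only the second tandem. By Lemma~\ref{lem:exit}, it ends with $j$ customers at node $2$ with probability $(1-\rho_2)\rho_2^j$. Given $j$, the time $S_2$ is distributed as $\Gamma_{j+1}/\mu_2$. The queue length at node $4$ at that moment has its stationary law and is independent of $(j,S_2)$.

Meanwhile the first tandem runs undisturbed, and the probe finds $k=Q_3(S_2)$ customers at node $3$. Given the past, $S_3$ is distributed as $\Gamma_{k+1}/\mu_3$. During this visit the second tandem runs undisturbed and independently of $S_3$. Finally, if the probe finds $y$ customers at node $4$, the conditional mean of $S_4-\E S_4$ is $(y-m_4)/\mu_4$. Therefore
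\begin{align}
\mu_1\mu_4\Cov(S_1,S_4)=\sum_{j,k\ge0}A_{jk}B_{jk}, \label{eq:exact}
\end{align}
where
\begin{align*}
A_{jk}&=\E\,u_k(\Gamma_{j+1}/\mu_2),\\
B_{jk}&=(1-\rho_2)\rho_2^j\;\E\,v_j(\Gamma_{k+1}/\mu_3).
\end{align*}

\subsubsection*{Step 2: the first tandem}
Let $f(t)$ be the probability that a lone customer who starts at node $1$ is at node $3$ at time $t$. Put $f_j=\E f(\Gamma_{j+1}/\mu_2)$.

Expand $u_k(t)$ according to the value of $Q_1(0)$. The value $0$ has signed weight $-(1-\rho_1)m_1=-\rho_1$. The value $1$ has weight $\rho_1+O(\lambda^2)$. All other values have total absolute weight $O(\lambda^2)$. For fixed $t$, the probability that node $3$ starts empty and that no external arrival occurs in $[0,t]$ tends to one as $\lambda\to0$. Hence, in $\ell^1$ as a function of $k$,
\[
u_k(t)/\rho_1\to f(t)\big(\one\{k=1\}-\one\{k=0\}\big).
\]
Also $\sum_k|u_k(t)|\le2m_1$ for all $t$. Thus $\sum_k|A_{jk}|\le2m_1$, and dominated convergence gives, for each $j$ and again in $\ell^1$,
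\begin{align}
A_{jk}/\rho_1\to f_j\big(\one\{k=1\}-\one\{k=0\}\big). \label{eq:Alimit}
\end{align}

\subsubsection*{Step 3: the second tandem}
Let $g(t)$ be the probability that a lone customer who starts at node $2$ is at node $4$ at time $t$. Put $g_k=\E g(\Gamma_{k+1}/\mu_3)$.

If the servers are driven by common Poisson clocks, one additional customer changes $Q_4(t)$ by at most one. It follows that
\[
|v_j(t)|\le j+m_2,\qquad |v_1(t)-g(t)|\le2m_4+\lambda t.
\]
Consequently $\sup_k|B_{jk}|=O(\lambda)$ for $j=0,1$, and
\[
\sum_{j\ge2}\sup_k|B_{jk}|=O(\lambda^2).
\]
Moreover $B_{1k}/\rho_2\to g_k$. Since $\sum_jB_{jk}=0$ by stationarity, we also have $B_{0k}/\rho_2\to-g_k$.

\subsubsection*{Step 4: the limit}
By Steps 2 and 3, the terms of \eqref{eq:exact} with $j\ge2$ sum to $O(\lambda^3)$. By \eqref{eq:Alimit}, those with $j\le1$ and $k\ge2$ sum to $o(\lambda^2)$. The remaining four terms give
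\begin{align}
\frac{\Cov(S_1,S_4)}{\lambda^2}\to\frac{(f_1-f_0)(g_1-g_0)}{\mu_1^2\mu_2\mu_4}. \label{eq:fg}
\end{align}
The Laplace transform of $f$ is
\[
\hat f(s)=\frac{\mu_1}{(s+\mu_1)(s+\mu_3)}.
\]
We have $f_0=\mu_2\hat f(\mu_2)$ and $f_1=-\mu_2^2\hat f'(\mu_2)$. The same formulas hold for $g$ with all node indices raised by one. Thus
\begin{align*}
f_1-f_0&=\frac{\mu_1\mu_2(\mu_2^2-\mu_1\mu_3)}{(\mu_1+\mu_2)^2(\mu_2+\mu_3)^2},\\
g_1-g_0&=\frac{\mu_2\mu_3(\mu_3^2-\mu_2\mu_4)}{(\mu_2+\mu_3)^2(\mu_3+\mu_4)^2}.
\end{align*}
Substituting into \eqref{eq:fg} proves \eqref{eq:jackson}. For the rates $(1,2,2,3)$ the value is $-16/(3\cdot9\cdot256\cdot25)=-1/10800$.

\section{Proofs of Lemmas~\ref{lem:read}--\ref{lem:transfer}}
\label{ap:lines}

We use two elementary facts about a Poisson process $N$ of fixed rate $\Lambda$.

First, let $s,t$ be deterministic, and let $s',t'$ be random with $s'-s$ and $t'-t$ of order $O_P(\sqrt n)$. Then
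\begin{align}
\tilde N(s',t']\simeq\tilde N(s,t]. \label{eq:modulus}
\end{align}
Indeed, by Doob's inequality, the largest centered count within a deterministic interval of length $O(\sqrt n)$ is $O_P(n^{1/4})$ in absolute value. No independence between $s',t'$ and $N$ is needed.

Second, let $m=\lceil\Lambda\theta n\rceil$, and let $\gamma$ be the distance from a deterministic time $t$ to the $m$-th point of $N$ after $t$. Then $\gamma=\theta n+O_P(\sqrt n)$ and $\tilde N(t,t+\gamma]=m-\Lambda\gamma$. So \eqref{eq:modulus} yields
\begin{align}
\gamma-\theta n\simeq-\Lambda^{-1}\tilde N(t,t+\theta n]. \label{eq:invert}
\end{align}
The same holds for the $m$-th point before $t$, with the window $(t-\theta n,t]$.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:read}]
Number the customers by the integers in order of arrival, giving the probe number $0$. Let $a_k$ and $d_k$ be the times at which customer $k$ enters and leaves the line. The gaps $a_{k+1}-a_k$, $k\in\mathbb Z$, are independent $\Exp(\Lambda)$ variables. By Burke's theorem \cite{burke} (see also \cite[Sec.~4]{bcs}), so are the gaps $d_{k+1}-d_k$. Hence $\Pi=\{d_k-d_0:k\ne0\}$ is a Poisson process of rate $\Lambda$.

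Fix $k$. For $i\ge0$ and $1\le j\le L$, let $G_{ij}$ be the time at which customer $k+i$ leaves node $j$, measured from $a_k$. Put $G_{i0}=a_{k+i}-a_k$. For $i,j\ge1$, FIFO service gives
\[
G_{ij}=\max(G_{i-1,j},G_{i,j-1})+\omega_{ij},
\]
where $\omega_{ij}$ is the corresponding service time.

The increments of $G_{0j}$ are the sojourn times of customer $k$. The predecessors of this customer form a Poisson process, so these times are independent $\Exp(h\Lambda)$ variables by Corollary~\ref{cor:series}. They are also independent of the later gaps and of the service times of later customers.

After multiplying all times by $(h+1)\Lambda$, we are in the setting of Theorem~\ref{thm:bcs} with $\varrho=h/(h+1)$. The point $(m,L)=(m,h^2m)$ corresponds to the parameter value $(h+1)^2m$ there. Thus $d_{k+m}-a_k=G_{mL}$ has mean $(h+1)m/\Lambda$ and variance $O(n^{2/3})$. In particular,
\begin{align}
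d_{k+m}-a_k\simeq(h+1)\theta n. \label{eq:char}
\end{align}
The law of the left side does not depend on $k$. Taking $k=-m$ and $k=0$ gives
\begin{align*}
\tau+(a_0-a_{-m})&\simeq(h+1)\theta n,\\
\tau+(d_m-d_0)&\simeq(h+1)\theta n.
\end{align*}
Applying \eqref{eq:invert} to $N$ backward from $t$, and to $\Pi$ forward from $0$, yields \eqref{eq:before} and \eqref{eq:after}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:random}]
Attach the service times to the customers, including the probe. Let $W(u)$ be the exit time of the probe if it enters at time $u$. A later entry can only put more customers ahead of it, so the FIFO recursion shows that $W$ is nondecreasing. Put
\[
Z=h\theta n+\Lambda^{-1}\tilde N(t-\theta n,t].
\]
For each fixed real $y$, \eqref{eq:before} and \eqref{eq:modulus} give
\[
W(t+y\sqrt n)\simeq t+y\sqrt n+Z.
\]
Fix $b,\delta>0$ and apply this on a finite grid of mesh at most $\delta$ that spans $[-b,b]$. By monotonicity, with probability tending to one,
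\[
\sup_{|u-t|\le b\sqrt n}|W(u)-u-Z|\le2\delta\sqrt n.
\]
Since $b$ and $\delta$ are arbitrary and $(t'-t)/\sqrt n$ is tight, we get $W(t')-t'\simeq Z$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:transfer}]
The flow labels of successive customers are independent, equal $c$ with probability $\lambda_c/\Lambda$, and are independent of all arrival and service times. The line preserves their order, and its total output is Poisson by Burke's theorem. Hence the $D_c$ are independent Poisson processes with rates $\lambda_c$.

Let $Y(t)$ be the exit time of the last customer to arrive by time $t$. This customer arrives at time $t-O_P(1)$, and the gaps preceding its arrival are independent $\Exp(\Lambda)$ variables. Later arrivals do not affect it. So \eqref{eq:before} applies to its passage time, and with \eqref{eq:modulus} we obtain
\begin{align}
Y(t)\simeq t+h\theta n+\Lambda^{-1}\tilde N(t-\theta n,t]. \label{eq:Y}
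\end{align}
FIFO service implies $D_c(Y(s),Y(t)]=N_c(s,t]$. Centering and using \eqref{eq:Y} gives
\begin{multline*}
\tilde D_c(Y(s),Y(t)]\simeq\tilde N_c(s,t]\\
-\frac{\lambda_c}\Lambda\Big(\tilde N(t-\theta n,t]-\tilde N(s-\theta n,s]\Big).
\end{multline*}
By additivity, the bracket equals the bracket in \eqref{eq:transfer}. Finally, by \eqref{eq:Y} and by \eqref{eq:modulus} for $D_c$, we may replace $Y(s)$ and $Y(t)$ on the left by $s+h\theta n$ and $t+h\theta n$.
\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:limits}}
\label{ap:limits}

The network is acyclic, so its stationary regime can be built line by line from the external Poisson flows and independent service times. Let $\tau_l$ and $\tau'_k$ be the passage times of the probe through $I_l$ and $J_k$. They satisfy \eqref{eq:moments}.

By Corollary~\ref{cor:series}, the per-node variances within a series add up to the variance of its passage time. Hence $V=(M+\sigma)n+O(1)$. It remains to find the joint fluctuations of the $\tau_l$ and $\tau'_k$.

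\subsubsection*{Step 1: the lines $I_l$}
The time at which the probe enters $I_l$ is determined by the lines $I_1,\ldots,I_{l-1}$. It is independent of the input and the service times of $I_l$. Let $\Pi_l$ be the output of flow $\fA_l$ from $I_l$, measured from the exit time of the probe. By stationarity of the inputs, the pairs $(\tau_l,\Pi_l)$ are independent, and each has the law described in Lemma~\ref{lem:read}.

Reset the clock so that the probe leaves $I_M$ at time $hMn$. It then leaves $I_l$ at time
\[
e_l=hMn-\sum_{j>l}\tau_j=hln+O_P(\sqrt n),
\]
and the output of flow $\fA_l$ from $I_l$ is the shifted process $F_l=e_l+\Pi_l$.

Condition on $(\tau_j,\Pi_j)_{j>l}$. This fixes $e_l$ and all $F_j$ with $j>l$, while $F_l$ is a Poisson process of rate one. Therefore $F_1,\ldots,F_M$ are independent Poisson processes. By \eqref{eq:after} and \eqref{eq:modulus},
\begin{align}
\tau_l-hn\simeq\tilde F_l(hln,hln+n]. \label{eq:tauF}
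\end{align}

The clock shift depends only on the lines $I_l$. In the new clock, the external flows $\fB_k$ are thus still independent Poisson processes, independent of the $F_l$ and of the service times downstream. Lemma~\ref{lem:transfer} can now be applied successively to the lines $H_l$ and $C_1,\ldots,C_K$.

\subsubsection*{Step 2: the lines $H_l$}
Let $\mathcal C_k$ be the set of flows that use $C_k$, and let $\lambda_c$ be the rate of flow $c$. For $c\in\mathcal C_k$, let $D_c^k$ be its output from $C_k$. Let $D^0_c$ be its input to $C_1$. With $t_k=h(M+k)n$, define for integers $j$
\[
x^k_c(j)=n^{-1/2}\,\tilde D^k_c\big(t_k+jn,\;t_k+(j+1)n\big].
\]
Each of these is a normalized Poisson count with mean zero, variance $\lambda_c$ and bounded fourth moment. The variables $x^0_c(j)$ are independent over $c$ and $j$.

By Remark~\ref{rem:shift}, the line $H_l$ delays fluctuations by $h(M-l)n$. So \eqref{eq:tauF} becomes
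\begin{align}
(\tau_l-hn)/\sqrt n=x^0_{\fA_l}(0)+o(1). \label{eq:taux}
\end{align}
Here and in \eqref{eq:rec} and \eqref{eq:tauz} below, the error tends to zero in probability. All other terms in these equations have bounded fourth moments, so the error also tends to zero in $L^2$. It can therefore be ignored in limits of covariances.

Put $\xi=\sum_{l=1}^Mx^0_{\fA_l}(0)$, so that $\Var(\xi)=M$.

\subsubsection*{Step 3: the lines $C_k$}
For $c\in\mathcal C_k$, Lemma~\ref{lem:transfer} gives
\begin{multline}
x^k_c(j)=x^{k-1}_c(j)\\
-\frac{\lambda_c}{\Lambda_k}\sum_{d\in\mathcal C_k}\big(x^{k-1}_d(j)-x^{k-1}_d(j-1)\big)+o(1). \label{eq:rec}
\end{multline}
Let $\chi_c=1$ if $c$ is one of the flows $\fA_l$, and $\chi_c=0$ otherwise. Put $\kappa_0=0$ and $\kappa_k=M/\Lambda_k$ for $k\ge1$. We claim that
\begin{align}
\Cov\big(\xi,x^k_c(j)\big)\to
\begin{cases}
0,&j<0,\\
\lambda_c(\chi_c-\kappa_k),&j=0.
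\end{cases} \label{eq:claim}
\end{align}

For $k=0$ this follows from independence. Suppose that it holds for $k-1$. If $j<0$, then only negative window indices occur in \eqref{eq:rec}, and the limit is zero. If $j=0$, we use
\[
\sum_{d\in\mathcal C_k}\lambda_d=\Lambda_k,\qquad \sum_{d\in\mathcal C_k}\lambda_d\chi_d=M
\]
to obtain the limit
\[
\lambda_c(\chi_c-\kappa_{k-1})-\frac{\lambda_c}{\Lambda_k}(M-\Lambda_k\kappa_{k-1})
=\lambda_c(\chi_c-\kappa_k).
\]
This proves \eqref{eq:claim}.

\subsubsection*{Step 4: the lines $J_k$}
After time $hMn$ the probe passes through $P,J_1,\ldots,J_{k-1}$. By \eqref{eq:moments}, it enters $J_k$ at time
\[
hMn+(h+1)n+(k-1)hn+O_P(\sqrt n),
\]
which is $t_k+n+O_P(\sqrt n)$. The other input of $J_k$ is the Poisson process $D^k_{\fB_k}$. Lemma~\ref{lem:random} gives
\begin{align}
\frac{\tau'_k-hn}{\sqrt n}=\zeta_k+o(1),\qquad \zeta_k=\frac{x^k_{\fB_k}(0)}{\beta_k}. \label{eq:tauz}
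\end{align}
We have $\Var(\zeta_k)=1/\beta_k$, and \eqref{eq:claim} shows that
\[
\Cov(\xi,\zeta_k)\to-M/\Lambda_k.
\]

By Lemma~\ref{lem:transfer}, $D^k_{\fB_k}$ is independent of the other outputs of $C_k$. Those outputs, together with independent service times, determine $\zeta_{k+1},\ldots,\zeta_K$. Hence $\zeta_1,\ldots,\zeta_K$ are independent.

The passage time through $P$ has bounded variance. By \eqref{eq:taux} and \eqref{eq:tauz}, up to errors that vanish in $L^2$,
\[
\frac{T'-\E T'}{\sqrt n}=\xi,\qquad \frac{T''-\E T''}{\sqrt n}=\sum_{k=1}^K\zeta_k.
\]
Taking variances and the covariance gives \eqref{eq:limits}.

\begin{thebibliography}{99}

\bibitem{jackson}
J.~R. Jackson, ``Networks of waiting lines,'' \emph{Oper. Res.}, vol.~5, pp.~518--521, 1957.

\bibitem{kelly}
F.~P. Kelly, \emph{Reversibility and Stochastic Networks}. Wiley, 1979.

\bibitem{reich}
E.~Reich, ``Note on queues in tandem,'' \emph{Ann. Math. Statist.}, vol.~34, pp.~338--341, 1963.

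\bibitem{walrand}
J.~Walrand and P.~Varaiya, ``Sojourn times and the overtaking condition in Jacksonian networks,'' \emph{Adv. Appl. Probab.}, vol.~12, pp.~1000--1018, 1980.

\bibitem{melamed}
B.~Melamed, ``Sojourn times in queueing networks,'' \emph{Math. Oper. Res.}, vol.~7, pp.~223--244, 1982.

\bibitem{simon}
B.~Simon and R.~D. Foley, ``Some results on sojourn times in acyclic Jackson networks,'' \emph{Management Sci.}, vol.~25, pp.~1027--1034, 1979.

\bibitem{kiessler}
P.~C. Kiessler, B.~Melamed, M.~Yadin, and R.~D. Foley, ``Analysis of a three node queueing network,'' \emph{Queueing Systems}, vol.~3, 1988.

\bibitem{boxma}
O.~J. Boxma and H.~Daduna, ``Sojourn times in queueing networks,'' in \emph{Stochastic Analysis of Computer and Communication Systems}, H.~Takagi, Ed. North-Holland, 1990, pp.~401--450.

\bibitem{foley}
R.~D. Foley and P.~C. Kiessler, ``Positive correlations in a three-node Jackson queueing network,'' \emph{Adv. Appl. Probab.}, vol.~21, pp.~241--242, 1989.

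\bibitem{ds2000}
H.~Daduna and R.~Szekli, ``On the correlation of sojourn times in open networks of exponential multiserver queues,'' \emph{Queueing Systems}, vol.~34, pp.~169--181, 2000.

\bibitem{ds2004}
H.~Daduna and R.~Szekli, ``On the correlation structure of closed queueing networks,'' \emph{Stochastic Models}, vol.~20, 2004.

\bibitem{ferrari}
P.~A. Ferrari and L.~R.~G. Fontes, ``Current fluctuations for the asymmetric simple exclusion process,'' \emph{Ann. Probab.}, vol.~22, pp.~820--832, 1994.

\bibitem{bcs}
M.~Bal\'azs, E.~Cator, and T.~Sepp\"al\"ainen, ``Cube root fluctuations for the corner growth model associated to the exclusion process,'' \emph{Electron. J. Probab.}, vol.~11, pp.~1094--1132, 2006. arXiv:math/0603306.

\bibitem{kellypollett}
F.~P. Kelly and P.~K. Pollett, ``Sojourn times in closed queueing networks,'' \emph{Adv. Appl. Probab.}, vol.~15, pp.~638--656, 1983.

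\bibitem{loynes}
R.~M. Loynes, ``The stability of a queue with non-independent inter-arrival and service times,'' \emph{Proc. Cambridge Philos. Soc.}, vol.~58, pp.~497--520, 1962.

\bibitem{burke}
P.~J. Burke, ``The output of a queuing system,'' \emph{Oper. Res.}, vol.~4, pp.~699--704, 1956.

\end{thebibliography}

\end{document}
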